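# SPONTANEOUS W CONDENSATION IN COSMIC STRINGS: A HALF-QUANTUM THRESHOLD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the electroweak theory extended by a string-forming $U(1)$, and ask when the string of lowest energy breaks electromagnetism with no field applied. Let $\alpha$ be the string flux seen by the Higgs doublet, in flux quanta. We prove that for $|\alpha|\le 1/2$ it never does, whatever the couplings and the core width, while for every $|\alpha|>1/2$ it does on an open set of couplings. For every $|\alpha|>3/2$ this happens with the measured electroweak couplings and an arbitrarily large hierarchy of scales. The string is then a superconductor whose carriers are standard model bosons. Its ground state carries no current and remains boost invariant.

## Introduction

The fate of a network of cosmic strings [1,2] depends on whether the strings conduct. Witten [3] showed that a charged condensate in the core makes a string superconducting, and the resulting currents can stabilize loops [4]. It is therefore important to know whether the known bosons can form such a condensate by themselves.

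Peter [5] proposed that they do. In an $SU(2)_L\times U(1)_Y\times U(1)_F$ model, he argued that restoration of the electroweak symmetry in the core makes the $W$ field unstable, so that a current builds up and breaks boost invariance (see also Ref. [6]). Goodband and Hindmarsh [7] disputed this. They allowed the doublet an $F$ charge, which dresses the string with $Z$ flux [8], and took the core to have zero width. For several values of the charge they computed the charged fluctuation spectrum numerically, and found the string of least $Z$ flux stable. They concluded that these models have no supercurrents carried by standard model particles, while noting that a very large attractive portal coupling might matter.

Later work on these models found fermion zero modes when the doublet winds [9], and neutral Higgs condensates [10]. Charged bosonic condensates are known around strings that already carry a large current [11] and in models with a second doublet [12]. Strings with an analogous core condensate were recently found numerically in an $SU(2)$ model [13]. To our knowledge, the one-doublet model has had neither a nonlinear stability proof nor an example of a charged ground state.

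This article supplies both. Below half a flux quantum the neutral string is the absolute minimum of the energy, which turns the numerical finding of Ref. [7] into a nonlinear theorem at finite width. Above half a quantum the general conclusion of Ref. [7] fails, and the spontaneous condensation sought in Ref. [5] can occur, by a different mechanism.

We first define the model and the meaning of a charged string. We then prove the stability theorem and show that its threshold is sharp. The last two sections establish condensation at the measured couplings. The treatment is classical and omits the fermions.

## I. Vortices Coupled To The Electroweak Fields.

The fields are a singlet $\Phi$, the doublet $H$, and the gauge fields $C$, $B$, $A^a$ of $U(1)_F$, $U(1)_Y$, $SU(2)_L$. We absorb the couplings $q$, $g_1=g'/2$, $g_2=g/2$ into the gauge fields and set $g_0^2=g_1^2+g_2^2$. With $\nu=|H|^2$,

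$$D\Phi=(\partial-iC)\Phi,\qquad DH=(\partial-i\kappa C-iB-iA^a\sigma^a)H,$$

$$V=\lambda_H(\nu-v^2)^2+f(\nu-v^2)(|\Phi|^2-\eta^2)+\lambda_\phi(|\Phi|^2-\eta^2)^2 ,\tag{1}$$

where $\lambda_H,\lambda_\phi>0$ and $f^2<4\lambda_H\lambda_\phi$. Kinetic mixing is removed by shifting $B$ by a multiple of $C$, so $\kappa$ may be any real number. The model of Ref. [5] has $\kappa=0$.

A *configuration* will mean a finite energy set of fields on the transverse plane with

$$\Phi=\eta\,\varphi(r)e^{in\theta},\qquad C=n\,a(r)\,d\theta,\qquad a(0)=0 .\tag{2}$$

The profiles $\varphi,a$ are free, and $H,A,B$ are arbitrary. Equation (2) is our only symmetry assumption. The flux seen by the doublet is $\alpha=n\kappa$, and by charge conjugation we take $n\ge1$, $\alpha\ge0$.

We use units in which $q\eta=1$, and set $\rho=1-\varphi^2$, $\beta=2\lambda_\phi/q^2$, $\mu=f/q^2$. Writing $F_C,F_B,F^a$ for the magnetic fields and $|F|^2=F^aF^a$, the energy per unit length is

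$$U=U_s+\int d^2x\Big[|DH|^2+\frac{F_B^2}{2g_1^2}+\frac{|F|^2}{2g_2^2}+\lambda_H(\nu-v^2)^2-\mu\rho(\nu-v^2)\Big],\tag{3}$$

$$U_s=\eta^2\int d^2x\Big[\varphi'^2+\frac{n^2(1-a)^2\varphi^2}{r^2}+\frac{F_C^2}{2}+\frac\beta2\rho^2\Big],\qquad F_C=\frac{na'}r .\tag{4}$$

Let $U_*=\min U_s$ and $U_0=\inf U$. The energy density is nonnegative and nothing is prescribed at infinity, so $U_0$ is attained, by lower semicontinuity and Uhlenbeck's compactness theorem [14]. We call the minimizers ground states. We take configurations smooth, mollifying piecewise smooth trial fields.

A configuration is *neutral* if, in some gauge, $H=(0,\psi)$ and $A^1=A^2=0$. Otherwise it is *charged*. In the neutral case $\psi$ couples to $\kappa C-Z$, with $Z=A^3-B$. The electroweak magnetic energy density is then at least $F_Z^2/2g_0^2$, with equality when the photon field strength vanishes.

Let $U_N$ be the infimum of $U$ over neutral configurations, including those with off-centre Higgs vortices. If $U_0<U_N$, every ground state is charged. This inequality is an open condition on the couplings. Indeed, a small change of couplings multiplies all energies by factors uniformly close to one, once the scalars are rescaled and $B$ is shifted by a multiple of $C$.

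Now allow dependence on $z$ and $t$, and let $\mathcal U$ be the transverse energy density. Then

$$T^{tt}=\mathcal U+K_t+K_z+K_{tz},\qquad T^{zz}=-\mathcal U+K_t+K_z-K_{tz}.\tag{5}$$

Here $K_z$ is the sum of $|D_z\Phi|^2$, $|D_zH|^2$ and the squares of the field strengths with indices $zi$, and $K_t$, $K_{tz}$ are defined similarly. All three are nonnegative, so they vanish in a state of least energy. Such a state has no longitudinal current, and its tension equals its energy per unit length.

What can arise spontaneously is the ability to conduct. Adding $z$-independent longitudinal potentials raises the energy density by exactly

$$K_z=|C_z\Phi|^2+|(\kappa C_z+B_z+A_z^a\sigma^a)H|^2+\frac{|\nabla C_z|^2}{2q^2}+\frac{|\nabla B_z|^2}{2g_1^2}+\frac{|DA_z|^2}{2g_2^2}.$$

This vanishes identically only if $C_z=0$ and $B_z+A^a_z\sigma^a$ is covariantly constant and annihilates $H$. A nonzero such potential exists precisely when the configuration is neutral. For a charged string, a longitudinal photon potential imposed on a large circle therefore costs a positive energy quadratic in it, and induces a proportional current. This is London's law.

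## II. Stability Below Half A Flux Quantum.

Call *$Z$-dressed* the neutral configurations

$$H=(0,h(r)),\qquad A^3=\frac{g_2^2}{g_0^2}\zeta(r)\,d\theta,\qquad B=-\frac{g_1^2}{g_0^2}\zeta(r)\,d\theta,\qquad \zeta(0)=0.$$

Their energy is

$$U_Z[\varphi,a,h,\zeta]=U_s+\int d^2x\Big[h'^2+\frac{(\alpha a-\zeta)^2h^2}{r^2}+\frac{\zeta'^2}{2g_0^2r^2}+\lambda_H(h^2-v^2)^2-\mu\rho(h^2-v^2)\Big].\tag{6}$$

**Theorem 1.** *Let $\alpha\le1/2$, with all other couplings arbitrary. For every configuration there is a $Z$-dressed one of no greater energy. Every ground state is gauge equivalent to a $Z$-dressed configuration.*

*Proof.* We work in the radial gauge $A_r=B_r=0$, and denote averages over the circle of radius $r$ by $\langle\cdot\rangle$. Define

$$h^2=\langle\nu\rangle,\qquad w(r)=\int_0^r\big\langle|F_B|+|F|\big\rangle\,r'dr',\qquad \tilde a=1-|1-a| .$$

We first bound the angular energy, by a non-Abelian version of an argument of Laptev and Weidl [15]. The matrix $\mathcal A=B_\theta+A^a_\theta\sigma^a$ vanishes at $r=0$ and obeys $\partial_r\mathcal A=r(F_B+F^a\sigma^a)$. Hence $\langle\|\mathcal A\|\rangle\le w$.

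Let $(-i\partial_\theta-\mathcal A)\Psi=k\Psi$ on the circle, with $|\Psi(0)|=1$. The spinor $e^{-ik\theta}\Psi$ moves on the unit sphere $S^3$ with speed at most $\|\mathcal A\|$. It joins $\Psi(0)$ to $e^{-2\pi ik}\Psi(0)$, and these points are a distance $2\pi\,{\rm dist}(k,\mathbb Z)$ apart. Thus ${\rm dist}(k,\mathbb Z)\le w$.

Since $\alpha\le1/2$, we also have ${\rm dist}(\alpha a,\mathbb Z)\ge\alpha-\alpha|1-a|=\alpha\tilde a$. The eigenvalues $k-\alpha a$ of $-iD_\theta$ therefore have modulus at least $\alpha\tilde a-w$, and

$$\langle|D_\theta H|^2\rangle\ge(\alpha\tilde a-w)_+^2\,h^2,\tag{7}$$

where $x_+=\max(x,0)$. The Cauchy–Schwarz inequality gives

$$\langle|\partial_rH|^2\rangle\ge h'^2,\qquad \langle(\nu-v^2)^2\rangle\ge(h^2-v^2)^2,\qquad \Big\langle\frac{F_B^2}{g_1^2}+\frac{|F|^2}{g_2^2}\Big\rangle\ge\frac{w'^2}{g_0^2r^2}.\tag{8}$$

Replacing $a$ by $\tilde a$ leaves $U_s$ unchanged. So $U$ is at least $U_Z[\varphi,\tilde a,h,w]$, with $(\alpha\tilde a-w)^2$ replaced by $(\alpha\tilde a-w)_+^2$.

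We next remove the positive part. For $\alpha=0$ we simply take $\zeta=0$. Otherwise let $I$ be a maximal interval on which $\alpha\tilde a<w$. The two functions agree at the finite endpoints of $I$. Let $p$ minimize $\int_I p'^2dr/r$ among functions $p\ge\alpha\tilde a$ with these endpoint values. It exists because the constraints define a closed convex set in a Hilbert space. Truncation at $\alpha$ preserves the constraints, so $p\le\alpha$.

Set $\alpha\hat a=\zeta=p$ on each such interval, and $\hat a=\tilde a$, $\zeta=w$ elsewhere. Both $\alpha\tilde a$ and $w$ were competitors for $p$, so neither magnetic energy increases. Also $\tilde a\le\hat a\le1$, and $(\alpha\hat a-\zeta)^2=(\alpha\tilde a-w)_+^2$ everywhere. Hence $U\ge U_Z[\varphi,\hat a,h,\zeta]$, which is the first assertion.

For a ground state, (7) and (8) are equalities and $h$ belongs to a minimizer of $U_Z$. It is then a nonnegative, nonzero solution of a linear second order equation, so $h>0$ for $r>0$. The first two equalities in (8) give $H=h(r)e(\theta)$ with $|e|=1$. Equality in (7), as $r\to0$, shows that $e$ is constant, and we rotate it to $(0,1)$. That equality now reads

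$$\big\langle(\alpha a-Z_\theta)^2+(A^1_\theta)^2+(A^2_\theta)^2\big\rangle=(\alpha\tilde a-w)_+^2 .$$

The right side is at most $\langle\alpha a-Z_\theta\rangle^2$, because $|\langle Z_\theta\rangle|\le w$ and $|a|\ge\tilde a$. Thus $A^1=A^2=0$ and $Z_\theta$ is independent of $\theta$. Minimality then removes the photon field. ∎

By Eq. (5), the second variation about this string is nonnegative for all electroweak perturbations, with any dependence on $z$ and $t$. Charged perturbations do not mix at this order with those of $\Phi$ and $C$. There is consequently no exponentially growing charged mode, and no lower configuration to tunnel to.

This covers the $SO(10)$ value $\alpha=2/5$ [16], and the model of Ref. [5] for every $f$. The negative $W$ mass term used in Ref. [5] is proportional to the gradient of a longitudinal potential, which vanishes in the background. It is a cubic term of the nonnegative quantities $K_z$ and $K_t$, and cannot destabilize the string.

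The proof also settles the zero width problem, in which $a\equiv1$ is fixed and the portal is dropped. A phase $e^{im\theta}$ in $H$ and a conjugation reduce any $\alpha$ to $[0,1/2]$, and one takes $\zeta=\min(w,\alpha)$. The string of least $Z$ flux is then an absolute minimum for every $\alpha$. The condensates found below are thus effects of the core, invisible in that approximation.

## III. Condensation Above Half A Flux Quantum.

**Theorem 2.** *Let $\alpha>1/2$ and $f=0$, and fix $n,\beta,\eta,g_1,g_2$. For every sufficiently small $v$, one has $U_0<U_N$ once $\lambda_H$ is sufficiently large.*

The reason is that the doublet now prefers to wind. A neutral field must then vanish somewhere, whereas a charged one can turn into its upper component, as in a semilocal string [17].

*Proof.* Let $m$ be an integer nearest to $\alpha$, and choose $\alpha'$ with $|m-\alpha|<\alpha'<\alpha$. Put $L=1/v$. From now on $\chi$ is a smooth function rising from $0$ on $[0,1]$ to $1$ on $[2,\infty)$.

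Take the minimizer of $U_s$, with $A=0$ and

$$H=v\big(\cos\vartheta(r),\ e^{im\theta}\sin\vartheta(r)\big),\qquad B=(m-\alpha)\chi(vr)\,d\theta,$$

where $\vartheta=0$ near the axis and $\vartheta=\pi/2$ for $r\ge1$. Here $\nu=v^2$, and $1-a$ decays exponentially. Independently of $\lambda_H$,

$$U_0\le U_*+2\pi v^2\big[(m-\alpha)^2\ln L+O(1)\big].\tag{9}$$

It suffices to show that $U_N>U_*+2\pi v^2\alpha'^2\ln L$ for small $v$ and large $\lambda_H$. Suppose this fails along a sequence $\lambda_H\to\infty$, and take nearly minimizing neutral configurations.

On the disc $r<L'=L/\ln L$, in the Coulomb gauge, $C$ and $Z$ are bounded in the Sobolev space $H^1$. The potential bounds $\psi$ in $L^4$, so $\psi$ is bounded in $H^1$ as well. A subsequence converges weakly, and the limit has $|\psi|=v$. An $H^1$ map from a disc to a circle has a single-valued $H^1$ phase [18]. Averaging over circles, with $\zeta=\langle Z_\theta\rangle$, lower semicontinuity gives

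$$U_s[\varphi,a]+2\pi v^2\int_0^{L'}(\alpha a-\zeta)^2\frac{dr}r+\int_{r<L'}\frac{F_Z^2}{2g_0^2}\,d^2x\ \le\ U_*+2\pi v^2\alpha'^2\ln L .\tag{10}$$

Since $U_s\ge U_*$, the last integral is $O(v^2\ln L)$. By Stokes' theorem and Cauchy–Schwarz, $\zeta=O((\ln L)^{-1/2})$ throughout the disc.

Moreover $U_s\le U_*+1$ for small $v$, which implies $\int_r^\infty|\varphi'\rho|\,dr'\le{\rm const}/r$. So $|\varphi|\ge1/2$ beyond a radius $r_1$ independent of $v$, and Eq. (4) then bounds $\int_{r_1}^\infty(1-a)^2dr/r$ uniformly. The radial integral in (10) is therefore at least $(\alpha^2-o(1))\ln L$. For small $v$ this contradicts $\alpha'<\alpha$. ∎

The constant $1/2$ in Theorem 1 is thus optimal. The construction, however, requires a heavy Higgs boson.

## IV. Spontaneous Superconductivity At The Measured Couplings.

**Theorem 3.** *Let $n\ge1$, $\alpha>3/2$ and $\Lambda\equiv\lambda_H-g_0^2/2>0$. There are values of $\beta$ and $\mu$, arbitrarily close to $1$ and $\kappa$, such that $U_0<U_N$ for all sufficiently large $\eta$ and all sufficiently small $v$.*

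In this regime $q=1/\eta$ and $f^2/\lambda_\phi=2\mu^2/\beta\eta^2$ are small, while the new bosons have masses of order $1\gg v$. The light masses are $M_W^2=2g_2^2v^2$, $M_Z^2=2g_0^2v^2$ and $M_H^2=4\lambda_Hv^2$, up to arbitrarily small relative corrections. The hypothesis $\Lambda>0$ is therefore $M_H>M_Z$, which holds in nature.

The proof occupies this section and the next. We use standard properties of the vortex [19]. For $\beta$ near $1$, the minimizer $(\varphi_\beta,a_\beta)$ of $U_s$ with $\varphi\ge0$ is unique and approaches the vacuum exponentially. It is smooth in $\beta$ in the energy norm, by the implicit function theorem and the nondegeneracy of the radial Hessian [20].

### A. Freezing the string

In the fixed background $(\varphi_\beta,a_\beta)$, define

$$\mathcal E=\int d^2x\Big[|DH|^2+\frac{F_B^2}{2g_1^2}+\frac{|F|^2}{2g_2^2}+\lambda_H\nu^2-\mu\rho_\beta\nu\Big]\tag{11}$$

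for fields with $DH,F_B,F,\nu\in L^2$. Let $\mathcal E_N$ be its infimum over neutral fields, and $\mathcal E_c$ its infimum over all fields with $H,F_B,F$ of compact support. We claim that, as $\eta\to\infty$ and $v\to0$ at any rates,

$$\limsup\,(U_0-U_*)\le\mathcal E_c,\qquad\liminf\,(U_N-U_*)\ge\mathcal E_N.\tag{12}$$

For the first inequality, put a trial field in the radial gauge, so that $A_\theta$ and $B_\theta$ depend only on $\theta$ outside a disc. Multiply them by $1-\chi(vr)$, then add $-\alpha\chi(vr)d\theta$ to $B$ and $(0,v\chi(vr))$ to $H$. The resulting energy is $U_*+\mathcal E+O(v^2)$.

For the second, take neutral configurations with $U-U_*$ bounded above. The two potential terms in (3) together contribute at least $-\mu^2\|\rho\|_2^2/4\lambda_H$, and $\|\rho\|_2^2\le2U_s/\beta\eta^2$. Hence $U_s/\eta^2$ tends to its minimum, and the profiles converge weakly to $(\varphi_\beta,a_\beta)$. Each nonnegative term of (4) must then converge separately, so $\rho\to\rho_\beta$ strongly in $L^2$.

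It follows that $D\psi$, $F_Z$ and $\nu-v^2$ are bounded in $L^2$. In the Coulomb gauge, a subsequence of $(\psi,Z)$ converges weakly in $H^1_{\rm loc}$, and $\nu-v^2$ converges weakly in $L^2$ to the limiting $|\psi|^2$. The portal term thus converges. The remaining terms are lower semicontinuous and $U_s\ge U_*$, which proves (12).

### B. Reduction to zero modes

Let $D_+=D_1+iD_2$ and $j=\operatorname{Im}H^\dagger DH$. Then

$$|DH|^2=|D_+H|^2+H^\dagger(\kappa F_C+F_B+F^a\sigma^a)H+\operatorname{curl}j .$$

Hölder's inequality gives $\int_{r>1}|j|\,d^2x/r<\infty$, so the boundary term vanishes along a sequence of circles. Completing squares as in Refs. [19,21], with $\sum_a(H^\dagger\sigma^aH)^2=\nu^2$, we obtain

$$\mathcal E=\int d^2x\Big[|D_+H|^2+\frac{(F_B+g_1^2\nu)^2}{2g_1^2}+\frac{\sum_a(F^a+g_2^2H^\dagger\sigma^aH)^2}{2g_2^2}+\Lambda\nu^2-(\mu\rho_\beta-\kappa F_C)\nu\Big].\tag{13}$$

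To expand the last term, put $X=\varphi'-n(1-a)\varphi/r$ and $Y=F_C-\rho$. The vortex equations are

$$Y'=2\varphi X,\qquad \frac{(rX)'}r+\frac{n(1-a)}rX=\varphi\,[Y-(\beta-1)\rho].$$

They imply $(-\Delta+2\varphi^2)Y=2(\beta-1)\varphi^2\rho-2X^2$. From here on $\varphi,a,\rho$ denote the solution at $\beta=1$, where $X=Y=0$. Then $Y=(\beta-1)y+o(\beta-1)$ in $L^2$, with $y$ the decaying solution of

$$(-\Delta+2\varphi^2)\,y=2\varphi^2\rho .\tag{14}$$

Given real $c_1,c_2$ and a small $\delta>0$, we choose $\mu=\kappa+c_1\delta$ and $\beta=1-c_2\delta/\kappa$. This gives, in $L^2$,

$$\mu\rho_\beta-\kappa F_C=\delta\,\omega+o(\delta),\qquad\omega=c_1\rho+c_2y .\tag{15}$$

In the $\beta=1$ background with $A=B=0$, the solutions of $D_+\psi=0$ are the Aharonov–Casher modes [22]

$$\psi=P(x_1+ix_2)\,\psi_0(r),\qquad\psi_0=\exp\Big(-\alpha\int_0^r\frac{a\,dr'}{r'}\Big),$$

with $P$ entire. Since $\psi_0\sim r^{-\alpha}$, such a mode lies in $L^4$ exactly when $P$ is a polynomial of degree less than $\alpha-1/2$. We call these polynomials admissible. For $\alpha>3/2$, degrees $0$ and $1$ are admissible.

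Define

$$J(\nu)=\int d^2x\,(\Lambda\nu^2-\omega\nu).\tag{16}$$

Let $J_1$ be its minimum over $\nu=|P|^2\psi_0^2$, and $J_2$ its minimum over $\nu=(|P_1|^2+|P_2|^2)\psi_0^2$, with admissible polynomials. We claim that, as $\delta\to0$,

$$\liminf\,\mathcal E_N/\delta^2\ge J_1,\qquad\limsup\,\mathcal E_c/\delta^2\le J_2.\tag{17}$$

For the first inequality it is enough to consider neutral fields with $\mathcal E\le0$. By (13) and (15), $\nu$, $F_Z$ and $D_+\psi$ are $O(\delta)$ in $L^2$. Thus $\tilde\psi=\psi/\sqrt\delta$ is bounded in $L^4$, $D_+\tilde\psi\to0$ in $L^2$, and $Z\to0$ in $H^1_{\rm loc}$ in a Coulomb gauge.

The interior estimate for $\partial_1+i\partial_2$ now bounds $\tilde\psi$ in $H^1_{\rm loc}$. A subsequence converges locally in $L^4$ to an admissible mode, and $|\tilde\psi|^2$ converges weakly in $L^2$. Dropping the squares in (13) gives the bound.

For the second inequality, take a minimizing pair and set

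$$H=\sqrt\delta\,[1-\chi(\delta r)]\,(P_1,P_2)\,\psi_0 .$$

In the radial gauge the commutator term of $F^a$ vanishes. We can therefore solve $F_B=-g_1^2\nu$ and $F^a=-g_2^2H^\dagger\sigma^aH$ by radial integration, which removes both magnetic squares.

Admissibility provides $\gamma\in(1/2,2/3)$ with $|H|\lesssim\sqrt\delta(1+r)^{-\gamma}$. The Cartesian components of $A$ and $B$ are then $O(\delta(1+r)^{1-2\gamma})$. The cutoff, these potentials, and the $O(\delta)$ change of $C$ in $L^4$ contribute the three terms of

$$\int|D_+H|^2d^2x\lesssim\delta^{1+2\gamma}+\delta^{6\gamma-1}+\delta^3=o(\delta^2).$$

The last two terms of (13) give $\delta^2J_2+o(\delta^2)$, and (17) follows.

By (12) and (17), Theorem 3 holds if $J_2<J_1$ for some choice of $(c_1,c_2)$.

## V. Internal Structure Of The Condensate.

We now show that two components do strictly better than one. The first step adapts the convex relaxation used by Seiringer for rotating Bose gases [23].

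Let $\mathcal C$ be the set of finite sums $\sum_j|P_j|^2\psi_0^2$ with admissible $P_j$. It is the image of the positive semidefinite matrices under an injective linear map, and hence a closed convex cone in $L^2$. The unique minimizer $\nu_\omega$ of $J$ on $\mathcal C$ is the projection of $\omega/2\Lambda$ onto $\mathcal C$. It is continuous in $\omega$, and rotation invariant by uniqueness.

Suppose $J_1=J_2$, and let $\nu=|P|^2\psi_0^2$ attain $J_1$. Placing an arbitrary small mode in the empty component cannot lower $J$, so $J'(\nu)\sigma\ge0$ for all $\sigma\in\mathcal C$. Rescaling $P$ gives $J'(\nu)\nu=0$. By convexity $\nu=\nu_\omega$. Therefore $|P|$ is radial, $P$ is a monomial, and

$$\nu_\omega=c\,r^{2m}\psi_0^2,\qquad c\ge0.\tag{18}$$

Introduce the linear forms $e_j(\omega)=\int\omega\,r^{2j}\psi_0^2\,d^2x$ on the $(c_1,c_2)$ plane. We show below that $e_0$ and $e_1$ are linearly independent. The set

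$$S=\{e_0>0\}\cup\{e_1>0\}$$

is then a connected sector of opening greater than $\pi$. On $S$ the minimum of $J$ is negative, so $\nu_\omega\ne0$.

If $J_1=J_2$ held throughout $S$, Eq. (18) would hold there with $c>0$. By continuity, $m$ would be constant on $S$. Stationarity with respect to $c$ would then give

$$e_m(\omega)=2\Lambda c\int r^{4m}\psi_0^4\,d^2x>0$$

on all of $S$. This is impossible, since a linear form is positive on at most a half plane. Hence $J_2<J_1$ somewhere in $S$.

It remains to prove the independence. With $R=y/\rho$ and the positive measure $d\pi=\rho\psi_0^2\,d^2x$,

$$e_0(\rho)e_1(y)-e_1(\rho)e_0(y)=\frac12\iint(r^2-r'^2)\,[R(r)-R(r')]\,d\pi\,d\pi' .\tag{19}$$

It suffices to show that $R$ is nondecreasing and not constant.

Put $u=\ln\varphi^2$. The equations $X=Y=0$ give $u'>0$ and $\Delta u=-2\rho$ for $r>0$. Consequently $(-\Delta+2\varphi^2)\rho=\varphi^2u'^2$. With $\tau=u'/\rho$, Eq. (14) becomes

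$$(r\rho^2R')'=r\rho\,\varphi^2u'^2\Big(R-\frac2{\rho\tau^2}\Big).\tag{20}$$

The function $\tau$ is positive and obeys

$$\tau'=\varphi^2\tau^2-2-\frac\tau r,\qquad \tau''=\frac\tau{r^2}+(\varphi^2)'\tau^2+\Big(2\varphi^2\tau-\frac1r\Big)\tau' .$$

Wherever $\tau'\ge0$, the first equation gives $\varphi^2\tau>1/r$, and the second then gives $\tau''>0$. Beyond any such point $\tau$ would be convex, increasing and unbounded. But the tail $\rho\propto K_0(\sqrt2\,r)$ gives $\tau\to\sqrt2$. So $\tau$ decreases. Since $\rho$ also decreases, $2/\rho\tau^2$ is strictly increasing.

Finally, $\Pi=r\rho^2R'=r(\rho y'-y\rho')$ vanishes at $0$ and at infinity. Suppose $\Pi<0$ on a maximal interval. There the bracket in (20) strictly decreases, so $\Pi'$ changes sign at most once, and only from positive to negative. This is incompatible with $\Pi$ being negative inside the interval and zero at both ends. Thus $R'\ge0$. By (20), $R$ is not constant, so (19) is positive. This completes the proof of Theorem 3. ∎

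The mechanism can now be described simply. An attractive portal binds several angular modes of the doublet in the core. In a single component they interfere and make the density uneven, which costs energy when $M_H>M_Z$. Sharing them between the two components lowers this cost, and leaves no unbroken electromagnetic generator. The gain $U_N-U_0$ is at least of order $\delta^2(q\eta)^2$, so it is set by the string scale and survives as $v\to0$.

## Conclusions.

In the minimal string-forming extension of the electroweak theory, the possibility of a charged ground state is controlled by the flux $\alpha$ seen by the doublet. For $|\alpha|\le1/2$ the ground state is neutral for all couplings, whether or not the symmetry is restored in the core. For each $|\alpha|>1/2$ there is an open set of couplings where every ground state is charged. For each $|\alpha|>3/2$ the measured electroweak couplings are allowed, with an arbitrarily high string scale. Such values of $\alpha$ arise, for instance, when a weakly gauged $U(1)$ has kinetic mixing $\epsilon$ with hypercharge, since then $|\alpha|\simeq n|\epsilon|g'/2q$.

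Standard model bosons can therefore make a string superconducting with no applied field and no additional charged particle. They do not generate a current in the ground state. As for Witten's strings, a current has to be induced or trapped.

These results assume the axial form (2) for the string-forming fields. We have not determined the size of the charged region of couplings or the time needed for the condensate to form. Whether condensation occurs at the measured Higgs mass for $1/2<|\alpha|\le3/2$ also remains open.
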